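\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,hyperref}

\def\tr{\mathrm{tr}}
\def\Nr{\mathrm{Nr}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\ep{\varepsilon}

\begin{document}

\title{p-Determinants and Floquet normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kontsevich and Odesskii which expresses $p$-determinants of perturbed Euler operators through monodromy. The arithmetic and the analytic parts both follow from one normal form with constant coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

We start with the Heun operator
\begin{equation}\label{heun}
D=\partial_x\,x(x-1)(x-t)\,\partial_x+x,\qquad \partial_x=\frac{d}{dx}.
\end{equation}
Modulo a prime $p$ it commutes with $x^p$, so it acts on polynomials in $x$ taken modulo $x^p$. The determinant of this action is the $p$-determinant $Det_p(D)$, see \cite{K}. For instance, $Det_5(D)=-t^2-t^3$.

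Now let $t$ be a small complex number. The monodromy of $D$ along the circle $|x|=1/2$ has eigenvalues $\exp(\pm2\pi i\lambda)$, where
$$\lambda^2=h(t)=\sum_{k\ge0}c_kt^k=\frac14t^2+\frac1{24}t^3+\frac{101}{576}t^4+\dots$$
Kontsevich and Odesskii \cite{KO1} discovered that this one series governs all the $p$-determinants.

{\bf Claim.} All $c_k$ are rational. For any prime $p$ the numbers $c_0,\dots,c_{p-1}$ are $p$-integral, and\footnote{In \cite{KO1} the congruence is proved modulo $t^{\lceil p/2\rceil}$. The sum is printed there with upper limit $p-2$. The last term is needed, as one sees from $Det_3(D)=0$.}
$$Det_p(D)=\sum_{k=0}^{p-1}c_kt^k-t^{p-1}\quad\text{mod }p.$$

The main theorem of \cite{KO1} concerns the general operator
\begin{equation}\label{D}
D=(\theta-l_1)\cdots(\theta-l_n)+\sum_{i\ge0,\ 0\le j\le m}t_{i,j}x^i\partial_x^j,\qquad\theta=x\partial_x,
\end{equation}
where $n\ge1$, $m\ge0$ and $l_1\le\dots\le l_n$ are integers. The finitely many parameters $t_{i,j}$ with $i\le j$ are called \emph{small}. Put $R=\Z[t_{i,j}]$ and $R_\Q=R\otimes\Q$. Let $\hat R$ be the ring of formal series in the small parameters with coefficients in $\Q[t_{i,j};\,i>j]$, and let $I$ be the ideal generated by the small parameters. The theorem says that there is a series $L(D)\in\hat R$ such that
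$$Det_p(D)=L(D)\quad\text{mod }p,\ I^{\lceil Cp\rceil},$$
where $L(D)$ and $C>0$ do not depend on $p$. This series is a regularized determinant of the infinite matrix of $D$. If $m\le n$, it is also the expansion of $\det\frac{\log M_D}{2\pi i}$, where $M_D$ is the monodromy around a small fixed circle. These are Theorems 3, 4, 5 of \cite{KO1} and their Corollary. We prove all of them, with an explicit $C$.

We know of two earlier proofs. The one in \cite{KO1} expands logarithms of determinants as sums over closed paths, and reaches the monodromy through estimates for Laurent coefficients of solutions. The later paper \cite{KO2} treats the whole arithmetic support and allows rational $l_k$. Its computation modulo $p$ is shorter: the unperturbed operator is inverted, and traces are found by partial fractions. In both papers the first outcome is the exponential of a series in $1/\ep$, where $\ep$ is an auxiliary variable. It then has to be shown that this expression, multiplied by $\ep^n$, is a polynomial whose roots are the monodromy exponents. For this step \cite{KO2} uses solutions over Puiseux series, a reduction to general position, and a factorization of determinants of large finite matrices.

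Our proof has no such step. We write $D$ as an $n\times n$ system $\cD$ and solve, by a one-line recursion, the equation
$$\cD\,G=H\,(\theta-\Lambda)$$
with $\Lambda$ a constant matrix. The factors $G,H$ have determinant $1$ modulo $p$. So the $p$-determinant is $\det(\Lambda-\Lambda^p)$, which is $\det\Lambda$ to the required precision, while the monodromy is $\exp(2\pi i\Lambda)$.

The ingredients are classical. When $G=H$ the equation above is the Floquet reduction \cite{F}, whose expansion in a small parameter is standard, see e.g.\ \cite{COR}. Allowing $H\ne G$ lets us treat perturbations of any order. The matrix $\Lambda^p-\Lambda$ is the familiar $p$-curvature of an Euler system, cf.\ \cite{Ka}. The multiplicative norm which we use is a specialization of the reduced norm of the Weyl algebra, see \cite{K,BCS}. Two simple observations also occur in \cite{KO2}: operators of order less than $p-1$ have trace zero, and truncated formal solutions fit into a finite submatrix. No result of \cite{KO1,KO2} is assumed.

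Section 2 contains the normal form, formula (\ref{nf}), and its consequences for determinants. We apply them to $D$ in Section 3 and obtain the algebraic part of the theorem. The analytic part is proved in Section 4. Section 5, on which nothing else depends, returns to the operator (\ref{heun}) and proves the Claim in full.

\section{Lemmas on matrix operators}

A \emph{matrix operator} is a finite sum $\sum E_{r,j}x^r\theta^j$, where $r\in\Z$, $j\ge0$ and $E_{r,j}$ are $n\times n$ matrices over $R_\Q$. Its \emph{size} is the largest of the numbers $|r|,j$ which occur in it. Since $\theta x^r=x^r(\theta+r)$, the size of a product is at most the sum of the sizes.

Fix an integer $c\ge1$. A series $U=\sum_{d\ge0}s^dU_d$ of matrix operators is \emph{admissible} if each $U_d$ has size at most $cd$. Admissible series form a ring. This ring is stable under $s\partial_s$, and its elements with $U_0=1$ are invertible in it. In this Section
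$$\cD=\theta-A,$$
where $A$ is an admissible series defined over $R$, with $A_0=0$. We write $v_1,\dots,v_n$ for the standard basis of column vectors.

{\bf Lemma 1.} There are admissible series $G,H,\Lambda$ with $G_0=H_0=1$ and $\Lambda_0=0$ such that
\begin{equation}\label{nf}
\cD\,G=H\,(\theta-\Lambda),
\end{equation}
$G$ does not contain $\theta$, and $\Lambda$ contains neither $\theta$ nor $x$. Only primes $\le cd$ occur in the denominators of $G_d,H_d,\Lambda_d$.

{\bf Proof.} For $d\ge1$ the coefficient of $s^d$ in (\ref{nf}) reads
$$\theta G_d-H_d\theta+\Lambda_d=\sum_{k=1}^{d}A_kG_{d-k}-\sum_{k=1}^{d-1}H_k\Lambda_{d-k}.$$
By induction the r.h.s.\ is known and has size at most $cd$. Write it as $\sum_{|r|\le cd}E_rx^r+E'\theta$ with constant matrices $E_r$ and a matrix operator $E'$. Then
$$\Lambda_d=E_0,\qquad G_d=\sum_{r\ne0}\frac{E_r}{r}\,x^r,\qquad H_d=G_d-E'$$
is a solution with the required properties. $\square$

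Let $K$ be a commutative ring of characteristic $p$. A matrix operator $U$ with coefficients in $K$ acts $K[x^{\pm p}]$-linearly on $K[x^{\pm1}]^n$. This module is free over $K[x^{\pm p}]$, with basis $x^av_k$, $0\le a<p$, $1\le k\le n$. Denote the determinant and the trace of the action by $\Nr(U)$ and $\tr(U)$.

{\bf Lemma 2.} Let $p$ be a prime, $e\ge0$ an integer with $ce<p-1$, and $K=(R/pR)[s]/(s^{e+1})$. Then $G,H,\Lambda$ can be reduced to $K$, and $\Nr(\cD)=\det\Lambda$ over $K$.

{\bf Proof.} The reduction exists by Lemma 1. The operator $Ex^r\theta^j$ sends $x^av$ to $a^jx^{a+r}Ev$. Its trace is therefore a multiple of $\sum_{a=0}^{p-1}a^j$, which is zero in $K$ for $0\le j<p-1$. Thus all admissible series have trace zero over $K$. For $U=G$ or $H$ the formula for the derivative of a determinant gives
$$s\partial_s\Nr(U)=\Nr(U)\,\tr(U^{-1}s\partial_sU)=0.$$
As $e<p$ and $U_0=1$, this means that $\Nr(U)=1$. Hence (\ref{nf}) gives
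$$\Nr(\cD)=\Nr(\theta-\Lambda)=\prod_{a=0}^{p-1}\det(a-\Lambda)=\det(\Lambda-\Lambda^p)=\det\Lambda,$$
because $\Lambda^p$ is divisible by $s^p=0$. $\square$

Denote by $U(\ep)=x^{-\ep}Ux^{\ep}$ the result of the substitution $\theta\mapsto\theta+\ep$ in $U$.

{\bf Lemma 3.} Let $K=R_\Q[s]/(s^{e+1})$. Let $W$ be the $K[[\ep]]$-span of a finite set of monomials $x^rv_k$ which includes all those with $|r|\le ce$, and let $\Pi$ be the projection to $W$ which kills the other monomials. Then the determinant of $\Pi\cD(\ep)$ on $W$ is $\det(\ep-\Lambda)$ times a unit of $K[[\ep]]$.

{\bf Proof.} The vectors $Gv_k$ and $H(\ep)v_k$ lie in $W$. Let $G'$ and $H'$ be the endomorphisms of $W$ which send $v_k$ to $Gv_k$ and $H(\ep)v_k$ respectively, and fix the monomials with $r\ne0$. Both are the identity modulo $s$, hence invertible. By (\ref{nf}), we have $\cD(\ep)G'v=H'(\ep-\Lambda)v$ for constant vectors $v$. So $(H')^{-1}\Pi\cD(\ep)G'$ is block triangular, and one diagonal block is $\ep-\Lambda$. The other block is invertible, since modulo $s$ it is diagonal with entries $\ep+r$, $r\ne0$. $\square$

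The last lemma will let us pass from a scalar operator to a system.

{\bf Lemma 4.} For square matrices $X_1,\dots,X_n,Y$ of the same dimension over a commutative ring, and a scalar $s$, we have\footnote{For $n=1$ the block matrix is understood as $X_1+sY$.}
\begin{equation}\label{block}
\det\begin{pmatrix}X_1&-s&&\\&X_2&\ddots&\\&&\ddots&-s\\sY&&&X_n\end{pmatrix}=\det(X_n\cdots X_1+s^nY).
\end{equation}

{\bf Proof.} This is a polynomial identity, so we may assume that the $X_k$ are invertible. Clear the blocks $-s$ by column operations, from left to right. The result is block triangular, with diagonal blocks $X_1,\dots,X_{n-1}$ and $X_n+s^nYX_1^{-1}\cdots X_{n-1}^{-1}$. $\square$

\section{p-Determinants and the series $L(D)$}

Let $D$ be given by (\ref{D}). We first rescale it so that all parameters become small. Put
$$\nu=n(m+1),\qquad c=m+1+l_n-l_1.$$
Let $\sigma:\hat R\to R_\Q[[s]]$ be the homomorphism which multiplies every small parameter by $s^\nu$. Thus the coefficient of $s^{\nu k}$ in $\sigma(f)$ is the part of $f$ of degree $k$ in the small parameters. The change of variable $x\mapsto s^nx$ turns $\sigma(D)$ into
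$$D_s=(\theta-l_1)\cdots(\theta-l_n)+s^nQ,\qquad Q=\sum s^{n(d_{i,j}-1)}t_{i,j}x^i\partial_x^j,$$
where $d_{i,j}=i-j$ for $i>j$ and $d_{i,j}=i-j+m+1$ for $i\le j$. Notice that $d_{i,j}\ge1$. In a basis of powers of $x$ this change of variable is conjugation by a diagonal matrix, so it preserves all principal minors.

Let $\cC$ be the block matrix in (\ref{block}) with $X_k=\theta-l_k$ and $Y=Q$. Put
$$\cD=x^{-l}\,\cC\,x^{l},\qquad x^l=\mathrm{diag}(x^{l_1},\dots,x^{l_n}).$$
Then $\cD=\theta-A$, where $A_0=0$ and $A$ is admissible. Indeed, the entries of $A$ above the diagonal are $sx^{l_{k+1}-l_k}$. The parameter $t_{i,j}$ enters multiplied by $s^dx^{i-j+l_1-l_n}$ and by a polynomial in $\theta$ of degree $j\le m$. Here $d=1+n(d_{i,j}-1)\ge d_{i,j}$, so $|i-j|\le(m+1)d$. From now on $G,H,\Lambda$ are the series given by Lemma 1 for this $\cD$.

To define the regularized determinant, recall the Weierstrass preparation theorem (see e.g.\ \cite[Section 1]{B}). Let a ring $S$ be separated and complete with respect to an ideal $J$, and let $f\in S[[\ep]]$ be congruent to $\ep^n$ times a unit modulo $J$. Then $f$ is uniquely the product of a unit and a monic polynomial congruent to $\ep^n$, its \emph{Weierstrass polynomial}.\footnote{Here is a proof. Write $f=\ep^nu+f_-$ with $u$ a unit and $f_-\in J[\ep]$. The map $(q,r)\mapsto qf+r$, where $q\in S[[\ep]]$ and $r$ is a polynomial of degree $<n$, is a bijection onto $S[[\ep]]$. This is clear if $f_-=0$, and in general the inverse is a $J$-adically convergent geometric series. Solve $qf+r=\ep^n$. Modulo $J$ we get $r=0$ and $q=u^{-1}$, so $\ep^n-r$ is the required polynomial.}

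Write $Dx^{j+\ep}=\sum_ib_{ij}(\ep)x^{i+\ep}$, and let $B_{a,b}(\ep)=(b_{ij}(\ep))_{a\le i,j\le b}$. Modulo $I$ this matrix is triangular, with diagonal entries $\prod_k(\ep+j-l_k)$. So for $a\le l_1$ and $b\ge l_n$ its determinant has a Weierstrass polynomial $w_{a,b}\in\hat R[\ep]$ of degree $n$.

{\bf Theorem 1.} As $a\to-\infty$ and $b\to+\infty$, the polynomials $w_{a,b}$ converge $I$-adically to a polynomial $w\in\hat R[\ep]$, and
\begin{equation}\label{w}
\sigma(w)=\det(\ep-\Lambda).
\end{equation}

{\bf Proof.} Fix $e$, and let $a\le l_1-ce$, $b\ge l_n+ce$. Let $W$ be spanned by the monomials $x^{j-l_k}v_k$ with $a\le j\le b$. The matrix of $\Pi\cD(\ep)$ on $W$ has the form (\ref{block}), where $X_k=\mathrm{diag}(\ep+j-l_k)$ and $Y$ is the submatrix of $Q(\ep)$ with indices in $[a,b]$. By Lemma 4 its determinant is the corresponding principal minor of $D_s(\ep)$, which is $\sigma(\det B_{a,b}(\ep))$. Lemma 3 and the uniqueness of the Weierstrass polynomial give $\sigma(w_{a,b})=\det(\ep-\Lambda)$ modulo $s^{e+1}$. Since $e$ is arbitrary, both assertions follow. $\square$

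{\bf Theorem 2.} Put $L(D)=(-1)^nw(0)\in\hat R$, and let $p$ be any prime. The terms of $L(D)$ of degree less than $(p-1)/(c\nu)$ in the small parameters are $p$-integral, and they reduce to the corresponding terms of $Det_p(D)$. In particular,
$$Det_p(D)=L(D)\quad\text{mod }p,\ I^{\lceil Cp\rceil},\qquad C=\frac1{2c\nu}.$$

{\bf Proof.} Let $0\le k<(p-1)/(c\nu)$, and work over the ring $K$ of Lemma 2 with $e=\nu k$. By (\ref{w}), Lemma 2 and Lemma 4, the series $\sigma(L(D))$ can be reduced to $K$, and
$$\sigma(L(D))=\det\Lambda=\Nr(\cD)=\Nr(\cC)=\Nr(D_s).$$
The last expression is the determinant of $D_s$ on $K[x^{\pm1}]$ in the basis $1,x,\dots,x^{p-1}$. The entries of this matrix lie in $K[x^p]$, because $D_s$ preserves $K[x]$. Setting $x^p=0$ we obtain $\sigma(L(D))=Det_p(D_s)=\sigma(Det_p(D))$ in $K$. Now compare the coefficients of $s^{\nu k}$. $\square$

\section{Comparison with monodromy}

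Let $m\le n$. Let the parameters be functions $t_{i,j}(z)$ on a reduced complex analytic space $Z$. We assume that the coefficients $\sum_it_{i,j}(z)x^i$ are holomorphic near $(x,z)=(0,z_0)$, and that the small parameters vanish at $z_0$. This gives a holomorphic family $D_z$ of operators of order $n$. The leading coefficient of $D_{z_0}$ is $x^n(1+O(x))$. Fix a small $\rho>0$ such that it has no zeros in $0<|x|\le\rho$. For $z$ near $z_0$ let $M_{D_z}$ be the monodromy of $D_z$ along $|x|=\rho$. The logarithm of a matrix $M$ close to a unipotent one is defined by the power series in $M-1$.

{\bf Theorem 3.} The matrix $M_{D_{z_0}}$ is unipotent. After the substitution $t_{i,j}=t_{i,j}(z)$ we have
$$w(\ep)=\det\Big(\ep-\frac{\log M_{D_z}}{2\pi i}\Big),\qquad\text{and so}\qquad L(D_z)=\det\frac{\log M_{D_z}}{2\pi i}.$$
These identities hold in the completed local ring of $Z$ at $z_0$. They also hold at every point near $z_0$, the series being summed by degree in the small parameters.

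{\bf Proof.} Replace the small parameters by a vector $u$ of independent complex variables, and keep $t_{i,j}=t_{i,j}(z)$ for $i>j$. The monodromy $M(u,z)$ along $|x|=\rho$ is holomorphic near $(0,z_0)$. Fix $z$ near $z_0$ and any $u$, and give the parameters these values in $D_s,G,H,\Lambda$.

For small $s$ the operator $D_s$ is holomorphic in $s$ and has no singular points near $|x|=1$. Let $f$ be the row of its solutions whose Wronski matrix at $x=1$ is the identity. Continuation along $|x|=1$ sends $f$ to $fM_s$. The matrix $M_s$ is holomorphic in $s$, and $M_0$ is unipotent, being the monodromy of $\prod_k(\theta-l_k)$.

For $s\ne0$ the matrix $M_s$ is also the monodromy of $\sigma(D)$ along $|x|=|s|^n$. The leading coefficient of $\sigma(D)$ is $x^n\phi(x)+O(s^\nu)$, where $\phi$ has no zeros in $|x|\le\rho$. The second term is present only if $m=n$, and then $\nu>n^2$. So for small $s$ there are no singular points in $|s|^n\le|x|\le\rho$, and $M_s$ is conjugate to $M(s^\nu u,z)$. Letting $s\to0$ we see that $M(0,z)$ is unipotent.

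Now expand in powers of $s$, the coefficients being multivalued holomorphic functions near $|x|=1$. Put $x^\Lambda=\exp(\Lambda\log x)$. By (\ref{nf}) the invertible matrix $\Psi=x^lGx^\Lambda$ satisfies $\cC\Psi=0$. In terms of its rows $y_1,\dots,y_n$ this gives
$$sy_{k+1}=(\theta-l_k)y_k\quad(k<n),\qquad D_sy_1=0.$$
A linear relation over $\C[[s]]$ between the entries of $y_1$ would thus hold between the columns of $\Psi$, so these entries are independent. A formal solution of $D_sy=0$ with zero Cauchy data at $x=1$ is zero, as one sees from its lowest term in $s$. Hence $y_1=fT$, where $T$ is a matrix over $\C[[s]]$ with $\det T\ne0$.

Continuation along the circle sends $y_1$ to $y_1\exp(2\pi i\Lambda)$. Therefore $M_sT=T\exp(2\pi i\Lambda)$. The series for $\log M_s$ converges $s$-adically because $(M_0-1)^n=0$, and we get $(\log M_s)T=T\cdot2\pi i\Lambda$. By (\ref{w}),
$$\det\Big(\ep-\frac{\log M(s^\nu u,z)}{2\pi i}\Big)=\det(\ep-\Lambda)=\sigma(w)\qquad\text{in }\C[[s]][\ep].$$
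This holds for all $u$ and all $z$ near $z_0$, and $Z$ is reduced. So $w$ is the Taylor series in $u$ of the holomorphic function $\det\big(\ep-\frac{\log M(u,z)}{2\pi i}\big)$. It remains to substitute for $u$ the functions $t_{i,j}(z)$, $i\le j$, which vanish at $z_0$. $\square$

{\bf Remark.} In particular, the roots of $w$ specialize to the eigenvalues of $\frac{\log M_{D_z}}{2\pi i}$, which is the form of Theorem 5 in \cite{KO1}. We did not need these eigenvalues to be distinct or single-valued.

\section{Example}

We prove the Claim. Let $D$ be the operator (\ref{heun}). Then $-D$ has the form (\ref{D}) with $n=m=2$, $l_1=-1$, $l_2=0$, and with small parameters proportional to $t$. We have
$$Dx^\mu=(\mu+1)^2x^{\mu+1}-(1+t)\mu(\mu+1)x^\mu+t\mu^2x^{\mu-1}.$$
So the tridiagonal determinant $P_{a,b}=\det B_{a,b}(\ep)$ is a sum over matchings of the path $a,a+1,\dots,b$. An unmatched vertex $j$ has weight $-(1+t)(\ep+j)(\ep+j+1)$, and a pair $\{j-1,j\}$ has weight $-t(\ep+j)^4$. The weights are invariant under $(j,\ep)\mapsto(-1-j,-\ep)$. Hence for $N\ge0$ the polynomial $P_{-N-1,N}$ is even in $\ep$, and its Weierstrass polynomial is $\ep^2-h_N$ with $h_N\in t\Q[[t]]$. By Theorems 1 and 3, the series $h_N$ tend to $h=\lambda^2$. In particular $h\in\Q[[t]]$.

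With the convention $P_{a,a-1}=1$ we have
\begin{align}
P_{-N-1,N}&=P_{-N-1,-1}P_{0,N}-t\ep^4P_{-N-1,-2}P_{1,N},\label{split}\\
P_{0,N-1}P_{1,N}&=P_{0,N}P_{1,N-1}+t^N\prod_{j=1}^N(\ep+j)^4\qquad(N\ge1).\label{cont}
\end{align}
The first identity sorts matchings by whether they contain $\{-1,0\}$. The second follows by induction from the three-term recurrence in $N$.

We first find the rate of convergence of $h_N$. The polynomials $P_{1,N}$ are units of $\Q[[t,\ep]]$. The ratio $q_N=P_{0,N}/P_{1,N}$ lies in the ideal $(t,\ep)$, and $t^N$ divides $q_N-q_{N-1}$ by (\ref{cont}). By (\ref{split}), the even series $\Phi_N=q_N(\ep)q_N(-\ep)-t\ep^4$ is $\ep^2-h_N$ times a unit. The difference $\Phi_N-\Phi_{N-1}$ lies in $t^N(t,\ep^2)$. Substituting $\ep^2=h_{N-1}$ we get $h_N=h_{N-1}$ modulo $t^{N+1}$. Thus
$$h=h_N\quad\text{mod }t^{N+2}.$$
Since $h_0=0$, we have $c_0=c_1=0$. This settles the case $p=2$, where $Det_2(D)=-t$.

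Let $p$ be odd and take $N=p-2$. At $t=0$ the polynomial $P_{1-p,p-2}$ is $\ep^2$ times a unit of $\Z_{(p)}[[\ep]]$. Weierstrass preparation over $\Z_{(p)}[[t]]$ shows that $h_{p-2}$ is $p$-integral, and hence so are $c_0,\dots,c_{p-1}$.

From now on we work modulo $p$, so the weights depend only on $j$ mod $p$. The sum over matchings of the cycle $\Z/p\Z$ is
$$\Delta=P_{0,p-1}-t\ep^4P_{1,p-2}.$$
We compute it by periodicity, as one does for Hill's determinant. It is even in $\ep$, invariant under $\ep\mapsto\ep+1$, and equal to $Det_p(D)$ at $\ep=0$. Its leading term is $-(1+t)^p\ep^{2p}$, because nonempty matchings fall into rotation orbits of length $p$. Therefore
\begin{equation}\label{hill}
\Delta=Det_p(D)-(1+t)^p(\ep^p-\ep)^2.
\end{equation}
On the other hand, (\ref{split}) and (\ref{cont}) give
$$P_{1-p,p-2}=P_{1,p-1}P_{0,p-2}-t\ep^4P_{1,p-2}^2=P_{1,p-2}\,\Delta+t^{p-1}(\ep^{p-1}-1)^4.$$
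Here $P_{1,p-2}$ is even in $\ep$, and its constant term is $-(p-2)!\,(p-1)!=1$. Substitute $\ep^2=h_{p-2}$, which is divisible by $t^2$. The l.h.s.\ vanishes, so $\Delta=-t^{p-1}$ modulo $t^p$. The same substitution in (\ref{hill}) gives $\Delta=Det_p(D)-h_{p-2}$ modulo $t^p$. Finally, $Det_p(D)$ has degree at most $p-1$ in $t$, since the entries of its matrix are linear in $t$ and the first column does not contain $t$. The Claim follows. $\square$

\end{document}
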